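# A short proof of the Sobolev theory for the Stokes system of fluid vesicles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lengeler proved that the Stokes-type system of fluid vesicle dynamics is well posed in Sobolev spaces of every real order $s\ge1$, with constants depending explicitly on the membrane. We give a short proof, which also improves the constants. One dilation makes the membrane almost flat and reduces the dependence on its curvature to a single parameter. The system then splits into a bulk problem, a surface problem and lower-order coupling terms. A single bound on these terms gives both the estimate and existence.

## 1. The theorem

### The system

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain. Let $\Gamma_0\subset\Omega$ be a smooth closed embedded surface with outer normal $\nu_0$, and suppose that $(x,t)\mapsto x+t\nu_0(x)$ embeds $\Gamma_0\times(-\kappa,\kappa)$ into $\Omega$. Fix a real $s\ge1$ and viscosities $\mu_b,\mu>0$. The membrane is
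$$\Gamma=\{x+h(x)\nu_0(x):x\in\Gamma_0\},\qquad h\in H^{s+2}(\Gamma_0),\quad \|h\|_\infty<\kappa/2 .$$
Its components are $\Gamma^i$, and $\Omega^i$ is the part of $\Omega$ enclosed by $\Gamma^i$. We write $\nu$ for the outer normal, $P$ for the tangential projection, $\nabla_\Gamma$ for the covariant derivative, $k=-d\nu$ and $H=\operatorname{tr}k$. A jump $[\![\cdot]\!]$ is the outer trace minus the inner trace, as in the weak formulation of [L].

For a velocity $u\in H^1_0(\Omega)$ write $u|_\Gamma=v+w\nu$ with $v$ tangential. Given pressures $\pi$ in the bulk and $q$ on $\Gamma$, put
$$S=2\mu_b\operatorname{sym}\nabla u-\pi I,\qquad T=2\mu(\operatorname{sym}\nabla_\Gamma v-wk)-qP .$$
The system is
$$\begin{aligned}\operatorname{div}S&=f_1,&\operatorname{div}u&=f_2&&\text{in }\Omega\setminus\Gamma,\\ \operatorname{div}_\Gamma T+P[\![S]\!]\nu&=f_3,&\operatorname{div}_\Gamma v-Hw&=f_4&&\text{on }\Gamma,\end{aligned}\tag{1}$$
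together with one of the following conditions on $\Gamma$:
$$\text{(N)}\quad \nu\cdot[\![S]\!]\nu+k:T=f_5,\qquad\qquad\text{(D)}\quad w=f_5 .$$
These are the two systems of [L, §3]. In case (N), the surface force of [L] is our $f_3+f_5\nu$. Put $s_*=s-\frac12$ in case (N) and $s_*=s+\frac12$ in case (D).

We define a space $Z\subset L^2(\Omega)\times L^2(\Gamma)$ and the *compatible* data as follows.

- **Case (N).** $Z$ is spanned by $(1,0)$ and the pairs $(1_{\Omega^i},H^{-1}1_{\Gamma^i})$ for which $H$ is constant on $\Gamma^i$. The data are compatible if $(f_2,f_4)\perp Z$.
- **Case (D).** $Z$ is spanned by $(1,0)$ and all $(1_{\Omega^i},0)$ and $(0,1_{\Gamma^i})$. The data are compatible if $\int_\Omega f_2=0$, $\int_{\Omega^i}f_2=\int_{\Gamma^i}f_5$ and $\int_{\Gamma^i}(f_4+Hf_5)=0$ for all $i$.

A constant $H$ is nonzero, since $\int_{\Gamma^i}H\,x\cdot\nu=-2|\Gamma^i|$.

We use the intrinsic seminorms of [L]. Let $a$ be a tensor field on $\Omega\setminus\Gamma$ (dimension $d=3$) or a tangential tensor field on a surface ($d=2$, with covariant derivatives). For an integer $n\ge0$ and $0<\theta<1$,
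$$|a|_n=\|\nabla^na\|_{L^2},\qquad |a|_{n+\theta}^2=\iint\frac{|\nabla^na(x)-\nabla^na(y)|^2}{\operatorname{dist}(x,y)^{d+2\theta}} .$$
Here the distance is intrinsic, hence infinite between different components, and tensors are subtracted in the ambient space. Put $\|a\|_t=|a|_t+\sum_{0\le n<t}|a|_n$. For $t\le s+1$, the space $H^t(\Gamma)$ consists of the fields whose Cartesian components are $H^t$ in the parametrisation by $\Gamma_0$.

Finally, for $U=(u,\pi,q)$ and $F=(f_1,\dots,f_5)$ set
$$[U]_t=\mu_b^{1/2}|u|_{t+1}+\mu^{1/2}|v|_{t+1}+\mu_b^{-1/2}|\pi|_t+\mu^{-1/2}|q|_t,$$
$$[F]=\mu_b^{-1/2}|f_1|_{s-1}+\mu_b^{1/2}|f_2|_s+\mu^{-1/2}|f_3|_{s-1}+\mu^{1/2}|f_4|_s+\mu_b^{s_*-s}|f_5|_{s_*},$$
and let $M=1+\|\nabla h\|_\infty$ and $\langle h\rangle=1+|h|_{s+2}$.

**Theorem.** *In either case, let $F\in H^{s-1}\times H^s\times H^{s-1}\times H^s\times H^{s_*}$ be compatible, with $f_3$ tangential. Then there is exactly one solution with*
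$$u\in H^{s+1}(\Omega\setminus\Gamma)\cap H^1_0(\Omega),\quad v\in H^{s+1}(\Gamma),\quad \pi\in H^s(\Omega\setminus\Gamma),\quad q\in H^s(\Gamma),$$
*and $(\pi,q)\perp Z$. It satisfies*
$$[U]_s\le CM^C\Big([F]+\langle h\rangle^{2+\frac1{2s}}[U]_0\Big),\tag{2}$$
*where $C$ depends only on $\Omega,\Gamma_0,\kappa,\mu/\mu_b$ and $s$.*

### Previous results and what is new

The best previous results are Lengeler's [L, Theorems 3.13 and 3.14]. They give existence, uniqueness and
$$[U]_s\le r_h[F]+r_h\Big(1+\|\nabla^2h\|_\infty^s|h|_{s+2}^{1/(2s)}+|h|_{s+2}^{\,e}\Big)[U]_0 .$$
Here $r_h$ is an analytic function of $\|h/\kappa\|_\infty$, $\|\nabla h\|_\infty$ and $|h|_2$. In case (N), $e=2+\frac3{2s}$ and $h\in W^{2,\infty}$ is assumed. In case (D), $e=2+\frac1{2s}$.

Our theorem contains both results. For $h=0$ it gives the fixed-membrane results [L, Theorems 3.6 and 3.7]. It removes $\|\nabla^2h\|_\infty$ from the hypotheses and the bound, makes the leading constant polynomial in $\|\nabla h\|_\infty$ alone, and lowers the exponent in case (N). In case (D) we include the normalisation $\int_\Omega\pi=0$, which uniqueness requires but [L] does not list. The separate bounds for $[U]_0$ in [L] are neither used nor reproved here.

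The main contribution is the proof. The argument of [L] develops a weak theory for the coupled system, proves regularity for smooth membranes, applies the Hanzawa transform and freezes the metric. It then estimates products of derivatives of $h$ in Besov spaces through a long case analysis, localises again and transforms back. I know of no other proof of the variable-membrane theorems; the sequel [KL] builds on [L]. The proof below needs no coupled inf-sup condition, Hanzawa transform, Besov spaces or approximation of $h$. The case analysis is replaced by four inequalities in Section 5, valid for all $s\ge1$.

Several ingredients have precedents. Relaxing the relation between $v$ and $u|_\Gamma$ appears in [L, KL]. Bulk and surface Stokes problems are treated separately, for a different model, in [S]. Rescaling is used systematically for operators with Sobolev coefficients in [HMT]. Related regularity results for uncoupled Stokes problems are in [BG, BNS]. We use no result from these papers.

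### Tools

We use the Fredholm alternative and the standard extension, trace, embedding, interpolation and compactness theorems for Sobolev spaces [T]. On a box in $\mathbb R^d$ we use the product estimate [BH]
$$\|ab\|_t\le C\|a\|_{t_1}\|b\|_{t_2}\qquad(t_1,t_2\ge t\ge0,\quad t_1+t_2-t>d/2).\tag{3}$$
On a bounded Lipschitz domain we use the inequalities of Korn and Nečas [BF, Chapter IV]. With $\bar p$ the mean of $p$, they read
$$\|u\|_1\le C(\|\operatorname{sym}\nabla u\|_0+\|u\|_0),\qquad \|p-\bar p\|_0\le C\sup_{\varphi\in H^1_0,\ \|\varphi\|_1\le1}\int p\operatorname{div}\varphi .\tag{4}$$

Dividing $\mu$, the pressures and the forces by $\mu_b$, we assume $\mu_b=1$. We write $A\lesssim B$ for $A\le CM^CB$ with $C$ as in the theorem, and $A\approx B$ if also $B\lesssim A$. We fix a small $\delta>0$. Every smallness requirement on $\delta$ will depend only on $s$.

## 2. Dilation

Let $\Sigma=\Gamma\cup\partial\Omega$. Write $y=(y',y_3)$, and for a cube $K$ put $K'=K\cap\{y_3=0\}$.

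**Lemma 1.** *There is $r\in(0,\mu]$ with $r^{-1}\lesssim\langle h\rangle^{1/s}$ such that the following holds after dilation by $1/r$. Each $x_0\in\Sigma$ is the origin of Cartesian coordinates in which there is a bi-Lipschitz map $\Phi(y)=y+\psi(y')$ on $K=(-8,8)^3$ with*
$$\|\psi\|_{s+2}\le\delta,\qquad \Phi^{-1}(\Sigma)=K',\qquad B_3(0)\subset\Phi(K/2).$$

*Proof.* The nearest-point projection onto $\Gamma_0$ is Lipschitz on the $\kappa/2$-neighbourhood of $\Gamma_0$, and it inverts $x\mapsto x+h\nu_0$. Fixed finite atlases of $\Gamma_0$ and $\partial\Omega$ therefore give a local parametrisation $Y$ of $\Sigma$, on a disc of fixed radius, with
$$Y(0)=x_0,\qquad |Y(z)-x_0|\ge c|z|,\qquad|\nabla Y|\le CM,\qquad|Y|_{s+2}\le C\langle h\rangle .$$
Its image contains $\Sigma\cap B_c(x_0)$, and $c>0$ is independent of $h$. On the disc $|z|<20/c$ put
$$\psi_\rho(z)=\rho^{-1}(Y(\rho z)-x_0)-\nabla Y(0)z .$$
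Take $\rho=c'\langle h\rangle^{-1/s}$ with a small fixed $c'\le\mu$. Then $|\nabla\psi_\rho|\le CM$ and $|\psi_\rho|_{s+2}\le\rho^s|Y|_{s+2}\le C$. Hence $\|\psi_\rho\|_{s+2}\le CM$.

Now let $r=\theta\rho$ with $\theta\le1$, so that $\psi_r=\theta^{-1}\psi_\rho(\theta\,\cdot)$. Seminorms of order $t\ge3$ gain a factor $\theta^{t-2}$, and the $L^4$ norm of the second derivatives gains $\theta^{1/2}$. Since $\psi_r$ and $\nabla\psi_r$ vanish at $0$, Morrey's inequality gives $\|\psi_r\|_{s+2}\le CM\theta^{1/2}$.

Let $A=(\nabla Y(0)^T\nabla Y(0))^{-1/2}$, so that $|A|\le1/c$ and $|A^{-1}|\le CM$. Choose coordinates with $\nabla Y(0)Ay'=(y',0)$. Put $\psi(y')=\psi_r(Ay')$ on the ellipse $D=\{|Ay'|<20/c\}$, which contains $(-8,8)^2$. For a suitable $\theta$ with $\theta^{-1}\lesssim1$, we have $\|\psi\|_{s+2}\le\delta$ on the square and $|\nabla\psi|\le\frac14$ on $D$.

The last bound shows that $\Phi$ is bi-Lipschitz on $D\times\mathbb R$, that $B_3\subset\Phi(K/2)$, and that $\Phi(K)\subset B_{20}$. The lower bound for $Y$ shows that the dilated surface satisfies $\Sigma\cap B_{20}\subset\Phi(D\times\{0\})\subset\Sigma$. Hence $K\cap\Phi^{-1}(\Sigma)=K'$. ∎

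### The dilated problem

The functions $u(rx)$, $r\pi(rx)$, $q(rx)$ solve the same system on the dilated domain, with bulk viscosity $1$ and surface viscosity
$$\lambda^2:=\mu/r\ge1 .$$
The data become $r^2f_1,rf_2,rf_3,rf_4$, together with $rf_5$ in case (N) or $f_5$ in case (D), all evaluated at $rx$. Thus $[U]_t$ is multiplied by $r^{t-1/2}$ and $[F]$ by $r^{s-1/2}$. Compatibility and the space $Z$ are preserved. Since
$$r^{-s}\lambda^{2s+1}\lesssim r^{-2s-1/2}\lesssim\langle h\rangle^{2+\frac1{2s}},$$
estimate (2) follows from the dilated estimate
$$[U]_s\lesssim[F]+\lambda^{2s+1}[U]_0 .\tag{5}$$

**From now on we work in the dilated configuration.** The constants in $\lesssim$ do not depend on $r$ or $\lambda$.

Before dilation, Poincaré's inequality and integration along the normals of $\Gamma_0$ give $\|u\|_0+\|u\|_{L^2(\Gamma)}\lesssim\|\nabla u\|_0$ on $H_0^1(\Omega)$. After dilation this reads
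$$\|u\|_0\lesssim\lambda^2\|\nabla u\|_0,\qquad\|u\|_{L^2(\Gamma)}\lesssim\lambda\|\nabla u\|_0 .\tag{6}$$

### Charts

We use three kinds of charts.

- *Interface charts* are those of Lemma 1, centred at the points of a maximal $\frac14$-separated subset of $\Sigma$. Their norms are taken on the two halves of $K\setminus K'$ separately. Bulk fields are extended by zero outside $\Omega$.
- *Interior charts* are translations of $K=(-1,1)^3$, centred at the points of a maximal $\frac14$-separated subset of $\{x\in\Omega:\operatorname{dist}(x,\Sigma)\ge2\}$.
- *Surface charts* are the restrictions to $y_3=0$ of the interface charts centred on $\Gamma$. For these, $K=(-8,8)^2$.

The charts have bounded overlap. Every ball of radius $\frac14$ centred in $\Omega$ lies in some $\Phi(K/2)$, and the same holds on $\Gamma$ for the surface charts.

In each chart, Gram–Schmidt applied to the vectors $\partial_i\Phi$ gives an orthonormal frame. Let $\tilde a$ denote the frame components of $a\circ\Phi$, and let $J$ be the volume or area element. Both in the bulk and on the surface,
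$$\widetilde{\nabla a}=G\tilde a:=\alpha\nabla\tilde a+\beta\tilde a,\qquad \|\alpha-I\|_{s+1}+\|J-1\|_{s+1}+\|\beta\|_s\le C_s\delta .\tag{7}$$
Indeed, $\alpha$, $J$ and the frame are analytic functions of $\nabla\psi$, which is small in the Banach algebra $H^{s+1}$. The coefficient $\beta$ is linear in the first derivatives of the frame. For the same reason, $\|\tilde k\|_s\le C_s\delta$. By (3),
$$\|G\tilde a-\nabla\tilde a\|_t\le C_s\delta\|\tilde a\|_{t+1}\qquad(0\le t\le s).\tag{8}$$
The chain rule and (3) also show that passing between $a$ and $\tilde a$ preserves $H^t$ for $t\le s+1$.

**Lemma 2.** *For $0\le t\le s+1$, in the bulk and on the surface,*
$$\|a\|_t^2\approx\sum_{\text{charts}}\|\tilde a\|^2_{H^t(K)}\approx\sum_{\text{charts}}\|\tilde a\|^2_{H^t(K/2)} .$$

*Proof.* The case $t=0$ is clear. Let $0<t<1$. Pairs at distance at least $\frac14$ contribute $\lesssim\|a\|_0^2$ to $|a|_t^2$. On $\Gamma$ this uses the scale-invariant bound $|\Gamma\cap B_\rho|\lesssim\rho^2$, which follows by projecting to $\Gamma_0$. Every other pair lies in some $\Phi(K/2)$, and in the bulk both points lie on the same side of $\Sigma$. The claim follows because the charts are uniformly bi-Lipschitz with bounded overlap, and the frames are multipliers by (3).

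For $t\ge1$, use induction, the relation $\|a\|_t\approx\|a\|_0+\|\nabla a\|_{t-1}$, and (8) on $K$ and on $K/2$. ∎

By Lemma 2, the standard inequalities on a cube can be summed over the charts. For fixed $0<\varepsilon\le1$ we obtain
$$\|a\|_t\lesssim\|a\|_0^{1-t/t'}\|a\|_{t'}^{t/t'},\qquad\|a\|_{t'}\lesssim|a|_{t'}+\|a\|_0\qquad(0\le t<t'\le s+1),\tag{9}$$
$$\|k\otimes a\|_t\lesssim\|a\|_{t+\varepsilon}\qquad(0\le t\le s),\tag{10}$$
$$\|Pu\|_{t+1/2}+\|w\|_{t+1/2}\lesssim\|\nabla u\|_t+\|u\|_{L^2(\Gamma)}\qquad(0\le t\le s),\tag{11}$$
$$\|P[\![S]\!]\nu\|_{t-1/2}+\|\nu\cdot[\![S]\!]\nu\|_{t-1/2}\lesssim\|\nabla u\|_t+\|\pi\|_t\qquad(\tfrac12<t\le s).\tag{12}$$
The first part of (9) is summed using Hölder's inequality, and the second follows from it by Young's inequality. Estimate (10) is (3) with $d=2$. Estimates (11) and (12) are the trace theorem. For (11) we also use $\|\tilde u\|_{t+1}\le C(\|G\tilde u\|_t+\|\tilde u\|_{L^2(K')})$, which follows from Poincaré's inequality and (8).

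## 3. One local lemma

We first recall the classical saddle-point argument.

**Lemma 3.** *Let $\mathfrak a$ be a bounded, symmetric, coercive form on a Hilbert space $X$. Let $\operatorname{div}:X\to L^2$ be bounded. Let $\Pi$ be an orthogonal projection in $L^2$ such that*
$$\|p-\Pi p\|\le C\sup_{\|\varphi\|_X\le1}(p,\operatorname{div}\varphi)\qquad(p\in L^2).$$
*Then the equations*
$$\mathfrak a(u,\cdot)-(p,\operatorname{div}\cdot)=\ell,\qquad\operatorname{div}u+\Pi p=g$$
*define an isomorphism $(u,p)\mapsto(\ell,g)$ from $X\times L^2$ onto $X'\times L^2$.*

*Proof.* Testing with $u$ gives $\mathfrak a(u,u)+\|\Pi p\|^2=\ell(u)+(g,p)$. The first equation gives $\|p-\Pi p\|\le C(\|u\|+\|\ell\|)$. Hence $\|u\|+\|p\|\le C(\|\ell\|+\|g\|)$. The map $(u,p)\mapsto(\ell,-g)$ is symmetric and bounded below, so it is onto. ∎

The next lemma covers all three kinds of charts. In an interface chart, let $W$ be $\{0\}$ or $\mathbb Re_3$. In the other charts, omit every term and condition on $K'$. Put $\sigma(u,p)=2\operatorname{sym}Gu-pI$.

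**Lemma 4.** *Let $\omega\in\{0,1\}$. Suppose that $u\in H^1(K)$, with no jump across $K'$, and $p\in L^2(K)$ satisfy*
$$\int_KJ\big(\sigma(u,p):G\varphi+\omega u\cdot\varphi\big)=\int_Kf\cdot\varphi+\int_{K'}m\cdot\varphi,\qquad\operatorname{tr}Gu=g,\qquad u|_{K'}-b\in W\tag{13}$$
*for all $\varphi\in H^1_0(K)$ with $\varphi|_{K'}\in W$. If the right side below is finite, then $(u,p)\in H^{s+1}\times H^s$ on $K/2$, and*
$$\|u\|_{H^{s+1}(K/2)}+\|p\|_{H^s(K/2)}\le C_s\big(\|f\|_{s-1}+\|g\|_s+\|m\|_{s-1/2}+\|b\|_{s+1/2}+\|u\|_1+\|p\|_0\big).$$

*Proof.* Integration by parts, (3) and (7) give the following fact.

$(*)$ If $1\le t\le s$ and $\xi\in H^t$, then $\int J\xi:G\varphi$ has the form $\int f\cdot\varphi+\int_{K'}m\cdot\varphi$ with $\|f\|_{t-1}+\|m\|_{t-1/2}\le C_s\|\xi\|_t$. For $\int(J\xi:G\varphi-\xi:\nabla\varphi)$ the same holds with constant $C_s\delta$.

By $(*)$ we may subtract an $H^{s+1}$ extension of $b$ from $u$ and assume $b=0$.

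*Step 1: the flat operator.* Identify opposite faces of $K$ to obtain a torus $\mathbb T$. Let $O=\mathbb T\setminus K'$, which is a slab, or $O=\mathbb T$ if there is no interface. Put
$$X=\{u\in H^1(\mathbb T):u|_{K'}\in W\},\qquad\mathcal E^t=(X\cap H^{t+1}(O))\times H^t(O),\qquad\mathcal F^0=X'\times L^2 .$$
For $t\ge1$, let $\mathcal F^t$ be the space of periodic triples $(f,m,g)\in H^{t-1}(O)\times H^{t-1/2}(K';W)\times H^t(O)$. It embeds in $\mathcal F^0$ through the right sides of (13). Define
$$L(u,p)=\Big(\varphi\mapsto\int J\sigma(u,p):G\varphi+\int u\cdot\varphi,\quad\operatorname{tr}Gu+\bar p\Big),$$
and let $L_0$ be this operator for $G=\nabla$, $J=1$.

We claim that $L_0:\mathcal E^t\to\mathcal F^t$ is an isomorphism for $t=0$ and all $t\ge1$. It is bounded, by integration by parts. For $t=0$, apply Lemma 3 with $\Pi p=\bar p$. Its hypotheses follow from (4), since $O$ contains a box of full measure.

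Suppose the claim holds for an integer $n-1\ge0$, and let $L_0(u,p)\in\mathcal F^n$. The tangential derivatives of the data lie in $\mathcal F^{n-1}$, and $L_0$ commutes with tangential translations. So the tangential derivatives of $(u,p)$ lie in $\mathcal E^{n-1}$. If there is no interface, every direction is tangential and we are done. Otherwise we use the equations in $O$:
$$\operatorname{div}u=g-\bar p,\qquad-\Delta u+\nabla p=f+\nabla g-u .$$
The first gives $\partial_3u_3\in H^n$. The third component of the second then gives $\partial_3p\in H^{n-1}$. Its other components give $\partial_3^2u_1,\partial_3^2u_2\in H^{n-1}$. Thus $(u,p)\in\mathcal E^n$, with the corresponding bound. Interpolating $L_0^{-1}$ proves the claim for real $t\ge1$.

*Step 2: perturbation.* Multiply $\alpha-I$, $\beta$ and $J-1$ by a fixed cutoff in $C_c^\infty(K)$ equal to $1$ on $\frac34K$, so that they become periodic. Put $t_i=\min(i,s)$ for $i=0,\dots,\lceil s\rceil$. By (8) and $(*)$, the operator $L-L_0:\mathcal E^{t_i}\to\mathcal F^{t_i}$ has norm at most $C_s\delta$. Hence $L$ is an isomorphism at each of these levels, with inverse bounded by $C_s$. By uniqueness in $\mathcal E^0$, an element of $\mathcal E^0$ whose image lies in $\mathcal F^{t_i}$ belongs to $\mathcal E^{t_i}$.

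*Step 3: localisation.* Choose strictly nested cubes $\frac34K=K_0\supset\dots\supset K_{\lceil s\rceil}=K/2$. Suppose that $(u,p)\in H^{t_{i-1}+1}\times H^{t_{i-1}}$ on $K_{i-1}$, with the asserted bound. This is true for $i=1$. Take $\chi\in C_c^\infty(K_{i-1})$ equal to $1$ on $K_i$. Write $G(\chi\varphi)=\chi G\varphi+\zeta\varphi$, where the coefficient $\zeta$ is bounded in $H^{s+1}$. For $\varphi\in X$, testing (13) with $\chi\varphi$ gives
$$\int J\sigma(\chi u,\chi p):G\varphi=\int\chi(f-\omega Ju)\cdot\varphi+\int_{K'}\chi m\cdot\varphi-\int J\sigma(u,p):\zeta\varphi+\int2J\operatorname{sym}(\zeta u):G\varphi .$$
Also $\operatorname{tr}G(\chi u)=\chi g+\operatorname{tr}(\zeta u)$. On $K_{i-1}$ we have $u\in H^{t_i}$ and $\sigma(u,p)\in H^{t_i-1}$. By $(*)$, $L(\chi u,\chi p)\in\mathcal F^{t_i}$. Step 2 now gives regularity and the bound at level $t_i$ on $K_i$, which completes the induction. ∎

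## 4. The two uncoupled problems

Let
$$\mathbb E_b=\big(H^{s+1}(\Omega\setminus\Gamma)\cap H_0^1(\Omega)\big)\times H^s(\Omega\setminus\Gamma),\qquad\mathbb E_\Gamma=H^{s+1}(\Gamma;T\Gamma)\times H^s(\Gamma).$$
For $(u,\pi)\in\mathbb E_b$, put $\mathcal B=\nu\cdot[\![S]\!]\nu$ in case (N) and $\mathcal B=w$ in case (D). For $(V,Q)\in\mathbb E_\Gamma$, put $\tau=2\operatorname{sym}\nabla_\Gamma V-QP$. Let $\Pi$ denote the $L^2$ projection onto the locally constant functions, on $\Omega\setminus\Gamma$ or on $\Gamma$.

**Proposition 5.** *The maps*
$$\mathbb E_b\ni(u,\pi)\mapsto(\operatorname{div}S,\ \operatorname{div}u+\Pi\pi,\ Pu,\ \mathcal B)\in H^{s-1}\times H^s\times H^{s+1/2}(\Gamma;T\Gamma)\times H^{s_*},$$
$$\mathbb E_\Gamma\ni(V,Q)\mapsto(\operatorname{div}_\Gamma\tau-V,\ \operatorname{div}_\Gamma V+\Pi Q)\in H^{s-1}(\Gamma;T\Gamma)\times H^s$$
*are isomorphisms. Moreover, on $\mathbb E_b$ and $\mathbb E_\Gamma$,*
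$$\|u\|_{s+1}+\|\pi\|_s\lesssim|\operatorname{div}S|_{s-1}+|\operatorname{div}u|_s+\|Pu\|_{s+1/2}+|\mathcal B|_{s_*}+\|u\|_1+\|\pi\|_0,\tag{14}$$
$$\|V\|_{s+1}+\|Q\|_s\lesssim|\operatorname{div}_\Gamma\tau|_{s-1}+|\operatorname{div}_\Gamma V|_s+\|V\|_1+\|Q\|_0 .\tag{15}$$

*Proof. Weak solutions.* We apply Lemma 3 twice. The constants in this step need not be uniform.

In the bulk, subtract an $H^1_0$ extension of the prescribed trace. Let $X$ consist of the $u\in H_0^1(\Omega)$ with $Pu=0$ on $\Gamma$ in case (N), or $u=0$ on $\Gamma$ in case (D). The form $2\int\operatorname{sym}\nabla u:\operatorname{sym}\nabla\varphi$ is coercive, since $2\|\operatorname{sym}\nabla u\|_0^2\ge\|\nabla u\|_0^2$ on $H^1_0$. The pressure hypothesis is (4) on each component of $\Omega\setminus\Gamma$.

On the surface, take $X=H^1(\Gamma;T\Gamma)$ and the form $\int(2\operatorname{sym}\nabla_\Gamma V:\operatorname{sym}\nabla_\Gamma\varphi+V\cdot\varphi)$. It is coercive by (4) and (8) in each chart. If $\varphi$ has coordinate components $J^{-1}\eta$ with $\eta\in H^1_0(K)$, then $\int_\Gamma Q\operatorname{div}_\Gamma\varphi=\int_K\tilde Q\operatorname{div}\eta$. So (4) bounds the distance of $Q$ from a constant on each chart. Comparing these constants on overlapping charts gives the pressure hypothesis.

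*Regularity.* In each chart, the unique weak solution satisfies (13), with $\Pi\pi$ or $\Pi Q$ moved into $g$. On $\Gamma$ we have $W=\mathbb Re_3$ in case (N) and $W=\{0\}$ in case (D). On $\partial\Omega$ we have $W=\{0\}$ and $b=0$. By Lemma 4, the solutions lie in $\mathbb E_b$ and $\mathbb E_\Gamma$. In these spaces the weak and strong formulations are equivalent by integration by parts. Hence both maps are bounded bijections.

*Estimates.* Every element of $\mathbb E_b$ or $\mathbb E_\Gamma$ satisfies (13) with $\omega=0$ and with data given by the expressions on the right of (14) or (15). Lemmas 4 and 2 give (14) and (15) with full norms in place of the seminorms.

By (9), the extra terms are the $L^2$ norms of $\operatorname{div}u$, $\mathcal B$ and $\operatorname{div}_\Gamma V$, and, if $s>1$, of $\operatorname{div}S$ and $\operatorname{div}_\Gamma\tau$. They are bounded by the left sides with $s$ replaced by some $t<s$: take $t=\frac34$ if $s=1$ and $t=1$ otherwise. By (9) and Young's inequality they can be absorbed. ∎

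## 5. Proof of the theorem

Put $V=\lambda v$ and $Q=q/\lambda$, so that $T=\lambda\tau-2\lambda^2wk$. We regard $(u,\pi)\in\mathbb E_b$ and $(V,Q)\in\mathbb E_\Gamma$ as independent unknowns, with $w=u\cdot\nu$. The system becomes
$$\begin{aligned}\operatorname{div}S=f_1,\qquad\operatorname{div}u=f_2,\qquad Pu-\lambda^{-1}V&=0,\\ \mathcal B+\big\{\lambda\,k:\tau-2\lambda^2|k|^2w\big\}&=f_5,\\ \operatorname{div}_\Gamma\tau+\lambda^{-1}P[\![S]\!]\nu-2\lambda\operatorname{div}_\Gamma(wk)&=\lambda^{-1}f_3,\\ \operatorname{div}_\Gamma V-\lambda Hw&=\lambda f_4 .\end{aligned}\tag{16}$$
The terms in braces occur only in case (N). We call the terms on the left that contain $\lambda$ the *coupling terms*.

### The coupling terms are of lower order

Put
$$E_t=\|\nabla u\|_t+\|\pi\|_t+\|\nabla_\Gamma V\|_t+\|Q\|_t,\qquad\gamma=\frac s{2s+1}<\frac12 .$$
Apply (10) with $\varepsilon=\frac12-\gamma$, together with (11), (12) and (6). This gives
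$$\begin{aligned}\|V\|_{s+1/2}&\lesssim E_{s-\gamma}+\|V\|_0,\\ \|k:\tau\|_{s-1/2}+\|P[\![S]\!]\nu\|_{s-1}&\lesssim E_{s-\gamma},\\ \|wk\|_s\lesssim\|w\|_{s-\gamma+1/2}&\lesssim E_{s-\gamma}+\lambda E_0,\\ \big\||k|^2w\big\|_{s-1/2}\lesssim\|w\|_{s-2\gamma+1/2}&\lesssim E_{s-2\gamma}+\lambda E_0 .\end{aligned}$$
The third line controls both $\|\operatorname{div}_\Gamma(wk)\|_{s-1}$ and $\|Hw\|_s$. Let $R$ be the sum of the norms of the coupling terms in the target spaces of Proposition 5. Since $\lambda\ge1$, on all of $\mathbb E_b\times\mathbb E_\Gamma$ we have
$$R\lesssim\lambda E_{s-\gamma}+\lambda^2E_{s-2\gamma}+\lambda^3E_0+\|V\|_0 .\tag{17}$$

### The estimate

For a solution of (16) we have $V=\lambda Pu$. So (6) gives $\|u\|_0+\|V\|_0\lesssim\lambda^2E_0$. Inserting (16) into (14) and (15), and using (17), we obtain
$$E_s\lesssim[F]+\lambda E_{s-\gamma}+\lambda^2E_{s-2\gamma}+\lambda^3E_0 .$$
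Since $s/\gamma=2s+1$, inequality (9) gives
$$\lambda^jE_{s-j\gamma}\lesssim E_s^{1-j\gamma/s}\big(\lambda^{2s+1}E_0\big)^{j\gamma/s}\qquad(j=1,2).$$
Young's inequality and $2s+1\ge3$ yield $E_s\lesssim[F]+\lambda^{2s+1}E_0$. As $[U]_s\le E_s$ and $[U]_0=E_0$, this proves (5), and hence (2).

### Existence and uniqueness

Let $\mathcal L$ be the operator on $\mathbb E_b\times\mathbb E_\Gamma$ defined by the left sides of (16). It differs from the product of the two isomorphisms in Proposition 5 by the coupling terms and the terms $\Pi\pi$, $\Pi Q$, $V$. This difference is compact by (17) and Rellich's theorem. So $\mathcal L$ is Fredholm of index zero.

*The kernel.* An element of the kernel solves the original system with zero data. Multiplying by $u$ and integrating by parts, in the bulk and on $\Gamma$, gives
$$2\|\operatorname{sym}\nabla u\|_0^2+2\lambda^2\|\operatorname{sym}\nabla_\Gamma v-wk\|_0^2=0 .$$
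Thus $u=0$ and $V=0$. Now (1) says exactly that the pressures are locally constant:
$$\pi=c_0+\sum_ic_i1_{\Omega^i},\qquad q=\sum_iq_i1_{\Gamma^i}.$$
Condition (D) imposes nothing more. Condition (N) says that $c_i=q_iH$ on $\Gamma^i$, which forces $c_i=q_i=0$ unless $H$ is constant there. In both cases the kernel is given by $u=0$, $V=0$, $(\pi,q)\in Z$. Hence the range of $\mathcal L$ has codimension $\dim Z$.

*The range.* Take any element of $\mathbb E_b\times\mathbb E_\Gamma$ and define $f_1,\dots,f_5$ by (16). Whatever the value of $Pu-\lambda^{-1}V$, the divergence theorem gives
$$\int_\Omega f_2=0,\qquad\int_{\Omega^i}f_2=\int_{\Gamma^i}w,\qquad\int_{\Gamma^i}(f_4+Hw)=0 .$$
So the range lies in the subspace defined by the compatibility conditions. This subspace has codimension at least $\dim Z$, because for $f_5=0$ the conditions say that $(f_2,f_4)\perp Z$. It therefore equals the range.

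Thus (16) is solvable for all compatible data, and the solution is unique up to adding an element of $Z$ to the pressures. After undoing the dilation, the condition $(\pi,q)\perp Z$ selects exactly one solution. ∎
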